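\documentclass[11pt]{amsart}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Nq}{\mathrm{N}_q}

\begin{document}

\title[Optimal plane curves of degree $q-1$: a short proof]
{A short proof of the classification of optimal plane curves of degree $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Plane curves; Rational points; Sziklai bound;
Double blocking sets}
\thanks{{\bf Mathematics Subject Classification (2020)}: 14G15, 14H50, 51E21}

\begin{abstract}
Let $\cX$ be a plane curve of degree $q-1$ over $\Fq$, $q\geq 5$, with no
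$\Fq$-linear component and with $(q-1)^2$ rational points. Ferreira and
Speziali showed that, in suitable coordinates over $\Fq$, it has an equation
$\alpha X^{q-1}+\beta Y^{q-1}+\gamma Z^{q-1}=0$ with $\alpha\beta\gamma\neq0$
and $\alpha+\beta+\gamma=0$. We give a short, self-contained proof of this
theorem for all $q\geq 5$. It rests on counting roots of polynomials in one
variable and on one average over the rational points off the curve. No
St\"ohr--Voloch theory, zeta functions or classification of arcs is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Nq(\cX)$ denote the number of rational points of a projective curve
$\cX$ over the finite field $\Fq$. Every upper bound for $\Nq(\cX)$ raises
the problem of describing the curves that attain it, which are called optimal.
For the Hasse--Weil bound, which depends on the genus, this problem leads to
the theory of maximal curves. This note concerns a bound that depends on the
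degree.

Suppose that $\cX$ is a plane curve of degree $d\geq2$ and that no
$\Fq$-line is a component of $\cX$. The inequality
$$
\Nq(\cX)\leq (d-1)q+1
$$
was conjectured by Sziklai \cite{Sz}. Homma and Kim \cite{HK1,HK2,HK3}
established it, with one exception up to projective equivalence, a quartic
over $\mathbb{F}_4$. They also showed that a nonsingular curve can attain it
only in the degrees $2$, $\sqrt q+1$, $q-1$, $q$, $q+1$ and $q+2$
\cite[Section 5]{HK2}. The optimal curves of the degrees other than $q-1$ are
surveyed in \cite[Section 2.4]{FS}. In degree $q-1$ the bound equals
$(q-1)^2$, and Sziklai observed that it is attained by
$$
\mathcal{C}_{(\alpha,\beta,\gamma)}:\
\alpha X^{q-1}+\beta Y^{q-1}+\gamma Z^{q-1}=0,
\qquad \alpha,\beta,\gamma\in\Fq^*,\quad \alpha+\beta+\gamma=0.
$$
We say that a curve is \emph{of Fermat type} if it is projectively equivalent
over $\Fq$ to one of these. Homma \cite{Ho} asked whether there are other
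examples.

\begin{question}\label{q1}
Is every optimal Sziklai curve of degree $q-1$ of Fermat type?
\end{question}

For $q=4$ the Hermitian cubic shows that the answer is no \cite{Ho}. Ferreira
and Speziali \cite[Theorem 4.4]{FS} proved that it is yes for all $q\geq5$.
Their proof, the only earlier one we know, studies the least number of
rational points of $\cX$ on a line, and has separate arguments for $q\geq11$,
$q=9$, $q=8$, $q=7$ and $q=5$. For $q=7$ it uses the list of the $194$
inequivalent $(36,6)$-arcs of $\PP^2(\mathbb{F}_7)$. For $q=5$ it uses the
St\"ohr--Voloch theorem and the zeta functions of curves of genus $3$ and
small defect.

Here we prove the same statement by elementary means; see
Theorem~\ref{main}. The proof depends on no result from the papers above. As
in \cite{FS}, we work with the set $S$ of the $3q$ rational points off $\cX$,
and we restrict the lines through a point of $S$ by a polynomial argument
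that goes back to \cite{HK2}. Two further ingredients make the proof short.
The first is a weight on $S$ whose average is $1/q$, but which cannot exceed
$1/q$ unless $\cX$ is of Fermat type. It replaces the case analysis of
\cite{FS}. The second is the fact that the values of a form of degree $q-1$
on a line add up to zero. This is all that the small fields require.

The note is arranged as follows.

Section 2 fixes the notation and records two standard identities.

Section 3 describes the lines through a point of $S$.

Section 4 introduces the weight and proves Theorem~\ref{main}.

Section 5 presents two examples, over $\mathbb{F}_4$ and $\mathbb{F}_5$, that
explain the last step of the proof.

\section{Background and notation}

From now on, points, lines and changes of coordinates are defined over $\Fq$,
and a line is identified with its set of $q+1$ rational points.

\subsection{Plane curves of degree $q-1$}

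Let $F\in\Fq[X,Y,Z]$ be a form of degree $q-1$. Since $\lambda^{q-1}=1$ for
all $\lambda\in\Fq^*$, the value $F(P)$ at a point $P\in\PP^2(\Fq)$ does not
depend on the vector of $\Fq^3$ chosen to represent $P$. The next fact is
well known in the theory of Reed--Muller codes.

\begin{lem}\label{linesum}
For every line $l$ we have $\sum_{P\in l}F(P)=0$.
\end{lem}

\begin{proof}
The restriction of $F$ to $l$ is a binary form
$G(U,V)=\sum_{i=0}^{q-1}c_iU^iV^{q-1-i}$. The sum $\sum_{u\in\Fq}u^i$ equals
$0$ for $0\leq i\leq q-2$ and $-1$ for $i=q-1$. Hence
$\sum_{u\in\Fq}G(u,1)=-c_{q-1}=-G(1,0)$.
\end{proof}

\subsection{Double blocking sets of size $3q$}\label{blocking}

Let $S\subseteq\PP^2(\Fq)$ be a set of $3q$ points such that
$$
k(l):=\#(l\cap S)\geq2\quad\text{for every line } l.
$$
We call $l$ a \emph{$k$-secant} if $k(l)=k$, a \emph{bisecant} if $k(l)=2$,
and \emph{long} if $k(l)\geq4$. For any point $P$ of the plane, $r(P)$ is the
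number of bisecants through $P$. We say that $P$ has \emph{type}
$k_1^{n_1}\cdots k_t^{n_t}$ if the lines through $P$ consist of $n_j$
$k_j$-secants for $j=1,\dots,t$. Note that these terms refer to $S$, whereas
the types in \cite{FS} refer to its complement.

\begin{lem}\label{count}
For every point $P$,
$$
\sum_{l\ni P,\ l\text{ long}}(k(l)-3)=
\begin{cases}
r(P)+q-3 & \text{if } P\in S,\\
r(P)-3 & \text{if } P\notin S.
\end{cases}
$$
\end{lem}

\begin{proof}
The sum of $k(l)$ over all $q+1$ lines through $P$ is $(3q-1)+(q+1)=4q$ if
$P\in S$, and $3q$ otherwise. The sum of $k(l)-3$ is therefore $q-3$ or $-3$,
respectively. The lines that are not long contribute $-r(P)$ to it.
\end{proof}

\section{Preliminary results}

In this section and the next, $q\geq5$ and $\cX:F=0$ is a plane curve of
degree $q-1$ over $\Fq$, without $\Fq$-linear components, such that
$\Nq(\cX)=(q-1)^2$. The set
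$$
S:=\PP^2(\Fq)\setminus\cX(\Fq)
$$
has $q^2+q+1-(q-1)^2=3q$ points. On each line $F$ restricts to a nonzero
binary form, which has at most $q-1$ zeros. So each line contains at least
two points of $S$, and Section~\ref{blocking} applies. By
Lemma~\ref{linesum},
\begin{equation}\label{sign}
F(P')=-F(P)\quad\text{if $P$ and $P'$ are the two points of $S$ on a bisecant.}
\end{equation}

Statements (a) and (b) below are essentially
\cite[Proposition 3.7 and Corollary 3.8]{FS}, which adapt
\cite[Propositions 3.1 and 3.2]{HK2}. We obtain them directly by taking the
polar line of $P$ as the line at infinity.

\begin{prop}\label{pencil}
Let $P\in S$ and $r=r(P)$. If $r\geq q-1$, then $\cX$ is of Fermat type. If
$1\leq r\leq q-2$, then there is a line $l_\infty$, not through $P$, such that
\begin{itemize}
\item[(a)] every bisecant through $P$ meets $l_\infty$ in a point of $S$;
\item[(b)] every other line through $P$ contains at least $r$ points of
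$S\setminus(l_\infty\cup\{P\})$;
\item[(c)] $k(l_\infty)\geq r$, with strict inequality if $q$ is prime.
\end{itemize}
\end{prop}

\begin{proof}
Take $P=(0:0:1)$ and scale $F$ so that
$$
F=Z^{q-1}+f_1Z^{q-2}+\dots+f_{q-1},
$$
where $f_i\in\Fq[X,Y]$ is a form of degree $i$. The substitution
$Z\mapsto Z+f_1$ turns the coefficient of $Z^{q-2}$ into $(q-1)f_1+f_1=0$. So
we may assume that $f_1=0$. Let $l_\infty$ be the line $Z=0$.

The lines through $P$ are the sets $\{P\}\cup\{(x:y:z)\mid z\in\Fq\}$ with
$(x:y)\in\PP^1(\Fq)$. Such a line is a bisecant if and only if the roots of
the monic polynomial $F(x,y,Z)$ are the elements of $\Fq\setminus\{c\}$ for
some $c\in\Fq$. These elements add up to $-c$, so $f_1=0$ forces $c=0$. Thus
\begin{equation}\label{bisecant}
(x:y)\text{ gives a bisecant}\iff F(x,y,Z)=Z^{q-1}-1 .
\end{equation}
In particular, each of $f_1,\dots,f_{q-2}$ has at least $r$ zeros in
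$\PP^1(\Fq)$, and therefore
\begin{equation}\label{gap}
f_i=0\quad\text{for } 1\leq i<\min\{r,q-1\}.
\end{equation}

Suppose that $r\geq q-1$. Then $F=Z^{q-1}+f_{q-1}$. After a linear change of
$X$ and $Y$, all lines through $P$ other than $X=0$ and $Y=0$ are bisecants.
By \eqref{bisecant}, the polynomial $f_{q-1}(1,Y)+1$ vanishes on $\Fq^*$, so
it equals $\beta(Y^{q-1}-1)$ for some $\beta\in\Fq$. Hence
$$
F=\alpha X^{q-1}+\beta Y^{q-1}+Z^{q-1},\qquad \alpha=-1-\beta .
$$
Neither $Z-Y$ nor $Z-X$ divides $F$, so $\alpha\beta\neq0$ and $\cX$ is of
Fermat type.

Suppose now that $1\leq r\leq q-2$. By \eqref{bisecant}, the bisecants
through $P$ meet $l_\infty$ in $r$ points at which $F=-1$. This gives (a) and
$k(l_\infty)\geq r$. If $k(l_\infty)=r$, then Lemma~\ref{linesum} gives $r=0$
in $\Fq$, which is impossible for $q$ prime. This proves (c). Finally, if
$(x:y)$ does not give a bisecant, then $F(x,y,Z)-(Z^{q-1}-1)$ is a nonzero
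polynomial of degree at most $q-1-r$, by \eqref{bisecant} and \eqref{gap}. It
agrees with $F(x,y,Z)$ on $\Fq^*$. So $F(x,y,z)\neq0$ for at least $r$
elements $z\in\Fq^*$, which is (b).
\end{proof}

The next two corollaries refine the counts in
\cite[Corollaries 3.10 and 3.11]{FS}, where $q\geq8$ and $q\geq7$ are
assumed, respectively.

\begin{corollary}\label{types}
Suppose that $\cX$ is not of Fermat type, and let $P\in S$. Then either
$r(P)\leq2$, or $q\geq7$ and $P$ has type $6^14^{q-3}2^3$ or $5^24^{q-4}2^3$.
\end{corollary}

\begin{proof}
Let $r=r(P)\geq3$. By Proposition~\ref{pencil} we have $r\leq q-2$, and (b)
gives
\begin{equation}\label{size}
3q\geq 1+k(l_\infty)+r(q+1-r).
\end{equation}

If $r\geq4$, then the prime power $q\geq r+2$ is at least $7$. We can rewrite
\eqref{size} as
$$
(q-7)+\bigl(k(l_\infty)-r\bigr)+(r-4)(q-2-r)\leq0 .
$$
The three terms are nonnegative, so $q=7$ and $k(l_\infty)=r$, contrary to
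(c). Hence $r=3$, and by (b) the other $q-2$ lines through $P$ are long.

If $q=5$, then (c) and \eqref{size} give $4\leq k(l_\infty)\leq5$. So
$l_\infty$ contains a point $Q\notin S$. By (a), the line $PQ$ is not a
bisecant, so it is long. The six lines through $Q$ then contain at least
$4+4+4\cdot2=16$ points of $S$, while $\#S=15$. Hence $q\geq7$.

By Lemma~\ref{count}, the $q-2$ positive integers $k(l)-3$ given by the long
lines through $P$ add up to $q$. They are therefore $3,1,\dots,1$ or
$2,2,1,\dots,1$.
\end{proof}

\begin{corollary}\label{noline}
If $\cX$ is not of Fermat type, then $k(l)\leq q$ for every line $l$.
\end{corollary}

\begin{proof}
Suppose that $l\subseteq S$. For $q\geq7$, the two types in
Corollary~\ref{types} involve no $(q+1)$-secant. So $r(P)\leq2$ for all
$P\in l$. On the other hand, Lemma~\ref{count} gives $r(Q)\geq3$ for each of
the $(q-1)^2$ points $Q\notin S$. A bisecant contains exactly $q-1$ points
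outside $S$ and exactly one point of $l$. Counting the bisecants in these two
ways, we get
$$
3(q-1)\leq\frac1{q-1}\sum_{Q\notin S}r(Q)=\sum_{P\in l}r(P)\leq2(q+1).
$$
Since $q\geq5$, equality holds throughout. Thus $r(Q)=3$ for all $Q\notin S$,
and $r(P)=2$ for all $P\in l$.

For $P\in l$, the sum in Lemma~\ref{count} is now $q-1$, and $l$ contributes
$q-2$ to it. So $P$ lies on a $4$-secant. This line contains a point
$Q\notin S$, and Lemma~\ref{count} gives $r(Q)\geq4$, a contradiction.
\end{proof}

\section{Characterization of the optimal curves of degree $q-1$}

Define the \emph{weight} of a point $P\in S$ to be the rational number
$$
w(P):=\sum_{l\ni P}\frac{3-k(l)}{k(l)}
=\frac{r(P)}2-\sum_{l\ni P,\ l\text{ long}}\frac{k(l)-3}{k(l)} .
$$
Sharing the contribution of a line equally among its points in $S$ is a
familiar device; Ball and Csajb\'ok \cite[Section 2]{BC}, for instance, use it
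to count odd secants.

\begin{lem}\label{average}
The average of $w$ over $S$ is $1/q$.
\end{lem}

\begin{proof}
Every line meets $S$, and every point lies on $q+1$ lines. Hence
$$
\sum_{P\in S}w(P)=\sum_l\bigl(3-k(l)\bigr)=3(q^2+q+1)-3q(q+1)=3 .
$$
It remains to divide by $\#S=3q$.
\end{proof}

We can now prove the theorem of Ferreira and Speziali.

\begin{theorem}\label{main}
Let $q\geq5$, and let $\cX$ be a plane curve of degree $q-1$ over $\Fq$
without $\Fq$-linear components. If $\Nq(\cX)=(q-1)^2$, then $\cX$ is
projectively equivalent over $\Fq$ to $\mathcal{C}_{(\alpha,\beta,\gamma)}$
for some $\alpha,\beta,\gamma\in\Fq^*$ with $\alpha+\beta+\gamma=0$.
\end{theorem}

\begin{proof}
Suppose that $\cX$ is not of Fermat type. We first show that $w(P)\leq1/q$
for all $P\in S$.

If $r(P)\geq3$, then by Corollary~\ref{types} we have $q\geq7$, and $w(P)$
equals
$$
\frac32-\frac{q-3}4-\frac12=\frac{7-q}4
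\qquad\text{or}\qquad
\frac32-\frac{q-4}4-\frac45=\frac{7-q}4-\frac1{20}.
$$
In both cases $w(P)\leq0$. If $r=r(P)\leq2$, then Corollary~\ref{noline} and
Lemma~\ref{count} give
\begin{equation}\label{bound}
w(P)\leq\frac r2-\frac{r+q-3}q=\frac1q-\frac{(2-r)(q-2)}{2q}\leq\frac1q .
\end{equation}

By Lemma~\ref{average}, every $P\in S$ must have weight exactly $1/q$. So
\eqref{bound} applies to every $P\in S$, with equality throughout. This means
that $r(P)=2$ and that all long lines through $P$ are $q$-secants.
Lemma~\ref{count} then shows that $q-3$ divides $q-1$, so $q=5$.

Join two points of $S$ by an edge when the line through them is a bisecant.
This graph has $15$ vertices, all of degree $2$. It is therefore a disjoint
union of cycles, at least one of which has odd length. By \eqref{sign}, the
value of $F$ changes sign along each edge. Going once around an odd cycle, we
get $F(P)=-F(P)$ in $\mathbb{F}_5$ for some $P\in S$. This contradicts
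$F(P)\neq0$.
\end{proof}

\section{Final remarks}

The two examples below are not used in the proof. The incidence properties of
Hermitian curves and conics that we quote can be found in \cite{Hi}.

\subsection{On the Hermitian cubic}

Let $q=4$, and let $S$ be the set of the $12$ points off the curve
$X^3+Y^3+Z^3=0$. A point of $S$ lies on three tangents to the curve and on
two lines that contain three of its rational points. It thus has type
$4^32^2$ and weight $1/4$. So Homma's exception to Question~\ref{q1} realizes
the equality case of \eqref{bound}. Here too $q-3$ divides $q-1$, and in
characteristic $2$ the rule \eqref{sign} does not forbid odd cycles.

\subsection{On the external points of a conic}

Let $q=5$, and let $S$ be the set of the $15$ external points of a
nonsingular conic. The tangent, external and secant lines of the conic
contain $5$, $3$ and $2$ points of $S$, respectively. Every point of $S$ has
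type $5^23^22^2$ and weight $1/5$. Thus the configuration met at the end of
the proof of Theorem~\ref{main} does exist as a double blocking set, and
counting incidences cannot exclude it. The sign rule \eqref{sign} shows that
its complement, a $(16,4)$-arc, is not the set of rational points of a
quartic over $\mathbb{F}_5$.

\end{document}
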